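# Diffusion pole and its logarithmic residue in a two-dimensional network with particle-hole symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a class D network on the square lattice with $N$ channels per link. Without a saddle-point approximation, we prove that the averaged two-particle Green's function has a diffusion pole for frequencies $\epsilon$ down to $e^{-cN}$. The diffusion coefficient agrees with that of the free propagator up to $O((\ell/N)^{3/2})$, where $\ell=\ln(N/\epsilon)$. The residue of the pole is not constant. The density of states grows logarithmically, and the conductivity is $N+\frac1{2\pi}\ln(1/\epsilon)+O(1+\ell^{3/2}N^{-1/2})$.

## 1 Introduction

Interference usually suppresses diffusion in two dimensions. Systems with particle-hole symmetry (class D) are believed to be an exception. Ziegler [1] argued that their two-particle Green's function is asymptotically a free diffusion propagator, with a constant residue and a finite conductivity. His derivation keeps only a Grassmann saddle-point manifold and removes the interaction on it by a scaling argument. Later perturbative work stays on this manifold [2].

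The nonlinear sigma model [3,4] also gives a finite diffusion coefficient $D$. However, it predicts that the density of states and the conductivity grow,

$$
\nu(E)\simeq\nu_0+\frac{1}{4\pi^2D}\ln\frac1{|E|},\qquad \sigma\simeq\sigma_0+\frac1{2\pi}\ln\frac1\epsilon . \tag{1}
$$

Simulations support this picture [5–7]. The two approaches disagree about the residue, and neither controls its errors.

The closest rigorous work known to us concerns band matrices without particle-hole symmetry. For blocks of $W^2$ orbitals, Lai and Yang [8] prove delocalization up to lengths $\exp(W^{1-o(1)})$ and quantum diffusion up to $\exp(W^{1/2-o(1)})$. Their estimates do not resolve the interference correction.

Here we prove both the diffusion pole of [1] and the logarithms (1) for a class D network. The number of channels $N$ plays the role of $W^2$, and the estimates hold up to lengths $e^{cN}$. On this scale the logarithm is a finite fraction of the conductivity.

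Several ingredients are borrowed. The passage to a classical walk is modeled on the class C mappings [9], and the walk that appears is the random walk in Dirichlet environment [10]. Perturbation theory for such walks goes back to [11]. We use stream functions as in [12], commutator estimates as in [13], and sensitivity estimates as in [14].

## 2 Model

Neighboring sites of $\mathbb Z^2$ are joined by two directed links, one in each direction, with $N$ channels per link. The spinor $\psi_x\in\mathbb C^{4N}$ collects the amplitudes arriving at $x$. An orthogonal matrix $O_x$ scatters them into the outgoing channels, and a permutation $\mathcal P$ carries these to the neighbors. The evolution operator is

$$U=\mathcal P\,O,\qquad O=\bigoplus_xO_x ,$$

where the $O_x$ are independent and Haar distributed on $O(4N)$. It is the unit-time evolution of the Hamiltonian $H=-i\,d/dl$ on wires of unit length, with vertex conditions $O_x$. The particle-hole symmetry $H^*=-H$ makes $U$ real.

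Let $s=\epsilon-iE$ with $\epsilon>0$. Put $z=e^{-s}$, $\zeta=z^2$ and $G=(1-zU)^{-1}$. With $\langle\dots\rangle$ the disorder average, we define

$$
K_r=\frac1{4N}\langle{\rm Tr}\,G_{r0}(G_{r0})^T\rangle,\qquad \rho=\frac1{4N}\langle{\rm Tr}\,(2G-1)_{00}\rangle,\qquad \tilde K_q=\sum_re^{iq\cdot r}K_r .
$$

As in [1], $K_r$ pairs a retarded Green's function at energy $E$ with an advanced one at $-E$. The Ward identity $(1-\zeta)G^TG=G+G^T-1$ gives

$$(1-\zeta)\tilde K_0=\rho. \tag{2}$$

The density of states per site, broadened by $\epsilon$, and the Kubo conductivity at $E=0$, in units of $e^2/h$, are

$$
\nu=\frac{2N}{\pi}{\rm Re}\,\rho,\qquad \sigma=2\sinh^2\!\epsilon\;\sum_rr_1^2\,\langle{\rm Tr}\,G_{r0}(G_{r0})^T\rangle .
$$

*Remark.* Conjugating $U$ by signs on one channel of each horizontal link produces any prescribed pattern of the determinants $\det O_x$. It leaves $K_r$ and $\rho$ unchanged. All results therefore hold equally for nodes drawn from $SO(4N)$.

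## 3 Summary of the result and the calculation

Let $\bar\omega_q=\frac12(\cos q_1+\cos q_2)$. The free return propagator is

$$
g_0=\int_{[-\pi,\pi]^2}\frac{d^2q}{(2\pi)^2}\frac1{1-\zeta\bar\omega_q}=\frac1\pi\ln\frac4s+O\Big(|s|\ln\frac1{|s|}\Big).
$$

All implied constants, including those in $\lesssim$ and $\asymp$, are absolute.

**Theorem.** *There is $c_0>0$ with the following property. If $|s|\le\frac14$ and $\ell:=\ln(N/\epsilon)\le c_0N$, then for all $q\in[-\pi,\pi]^2$*

$$
\rho=1+\frac{g_0-1}{2N}+O\big((\ell/N)^{3/2}\big), \tag{3}
$$

$$
\tilde K_q=\frac{\rho+O\big((\ell/N)^{3/2}\,q^2/|s|\big)}{1-\zeta\bar\omega_q}. \tag{4}
$$

The proof has four steps.

1. We perform the orthogonal average exactly and obtain a classical walk in a random environment.
2. This yields an exact Dyson equation, whose self-energy is a sum over closed loops.
3. We write the walk in divergence form. On the scales of the theorem its coefficients are not uniformly close to constants, but their mean oscillation is small.
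4. Small mean oscillation suffices to bound the self-energy.

## 4 Diffusion on large scales

### 4.1 Classical representation

Let $n_x$ be independent uniform unit vectors in $\mathbb R^{4N}$. Split $n_x$ into four blocks $n_{xy}\in\mathbb R^N$, one for each neighbor $y$. The numbers $\omega_{xy}=|n_{xy}|^2$ are transition probabilities, Dirichlet distributed with parameters $N/2$. Put $g=(1-\zeta\omega)^{-1}$.

**Proposition 1.** *For every $N$ and $|z|<1$,*

$$
K_r=\Big\langle\Big(1+\frac{g_{00}-1}{2N}\Big)g_{0r}\Big\rangle,\qquad \rho=1+\frac{\langle g_{00}\rangle-1}{2N}. \tag{5}
$$

*Proof.* Each Taylor coefficient in $z$ involves finitely many nodes. It therefore suffices to treat a finite torus and $0<z<1$.

Let $\xi$ be a real unit spinor at the origin and $\psi=G\xi$. Write $O_x\psi_x=\phi_xn_x$ with $\phi_x=|\psi_x|$. Then

$$\psi=\xi+z\,\mathcal P(\phi n),\qquad \phi_x=|\psi_x| . \tag{6}$$

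For given directions $n$, this is a fixed-point equation for $\phi$ with Lipschitz constant $z<1$ in $\ell^2$. Hence $n$ determines $\phi$. Appendix A shows that the $n_x$ are independent and uniform, for every $\xi$.

For $y\ne0$, Eq. (6) gives $\phi_y^2=\zeta\sum_x\phi_x^2\omega_{xy}$. Thus $\phi_y^2=\phi_0^2\,g_{0y}/g_{00}$.

At the origin $\psi_0=\xi+\phi_0w$, where $w$ depends only on $n$ and $|w|^2=1-1/g_{00}$. Solving $|\psi_0|=\phi_0$ gives

$$\phi_0=g_{00}\Big(\xi\cdot w+\sqrt{(\xi\cdot w)^2+1/g_{00}}\Big).$$

Now average $\xi$ over the unit sphere. The odd term in $\phi_0^2$ drops out, and $(\xi\cdot w)^2$ becomes $|w|^2/4N$. So $\phi_0^2$ averages to $g_{00}[1+(g_{00}-1)/2N]$. Since $K_r$ is the average of $\phi_r^2$, the first formula follows. The second follows from (2). ∎

### 4.2 Dyson equation

For a unit lattice vector $e$, define

$$\Lambda_e=\zeta\,g_{0,-e}\,\omega_{-e,0},\qquad u_q=\sum_yg_{0y}e^{iq\cdot y}.$$

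The quantity $\Lambda_e$ counts returns to the origin by the step $e$, and $\sum_e\Lambda_e=g_{00}-1$.

**Proposition 2.** *For every $N$ and $|z|<1$,*

$$
(1-\zeta\bar\omega_q)\tilde K_q=\rho+\frac{\Sigma_q}{2N},\qquad \Sigma_q=\sum_e(e^{iq\cdot e}-\bar\omega_q)\,\langle\Lambda_e\,\zeta u_q\rangle . \tag{7}
$$

*Proof.* Let a path $\gamma$ use the link $e$ exactly $k_e$ times and leave the site $x$ exactly $k_x$ times. Its averaged probability is

$$P(\gamma)=\prod_e(N/2)_{k_e}\Big/\prod_x(2N)_{k_x},$$

where $(\cdot)_k$ is the rising factorial. By (5), $\tilde K_q$ is the generating function, in length and displacement, of the weights

$$W(\gamma)=P(\gamma)\Big(1+\frac{\text{number of returns to the starting point}}{2N}\Big).$$

Let $\gamma$ start at $0$, and prepend the link $e$ from $x=-e$ to $0$. Then $P(e\gamma)=P(\gamma)(N/2+k_e)/(2N+k_x)$. The new path returns to $x$ exactly $k_x$ times, plus once more if $\gamma$ ends at $x$. Therefore

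$$
2N\,W(e\gamma)=(N/2+k_e)P(\gamma)+\mathbf 1\{\gamma\text{ ends at }x\}\,P(\gamma e).
$$

Summing over $e$ and $\gamma$, and adding the path of length zero, gives

$$\tilde K_q=\rho+\frac\zeta{2N}\sum_ee^{iq\cdot e}\langle(N/2+\Lambda_e)u_q\rangle .$$

On the other hand, (5) says that $\tilde K_q=\frac1{2N}\sum_e\langle(N/2+\Lambda_e)u_q\rangle$. Subtracting $\zeta\bar\omega_q$ times this identity gives (7). ∎

It remains to prove

$$
|\langle g_{00}\rangle-g_0|\lesssim\ell^{3/2}N^{-1/2},\qquad |\Sigma_q|\lesssim\ell^{3/2}N^{-1/2}\,q^2/|s| . \tag{8}
$$

### 4.3 Divergence form

Let $L$ be the smallest power of two with $L\ge N\epsilon^{-2}$, so that $\ln L\asymp\ell$. We replace $\omega$ by an $L$-periodic environment with independent sites in one cell. Paths shorter than $L$ keep their averaged weights.

By rotation symmetry, any constant may be subtracted from $u_q$ in (7). This remains true when the average is restricted to a rotation-invariant event. After subtracting $u_0=1/(1-\zeta)$, the paths of length $t$ contribute at most $Cq^2t^2|\zeta|^t$. Thus periodization changes $\Sigma_q$ by $O(q^2/N^2)$, and so does discarding a symmetric event of probability at most $L^{-2}$. The corresponding changes of $\langle g_{00}\rangle$ are $O(N^{-2})$. All of these are negligible in (8).

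Let $m>0$ be the periodic stationary density, $m\omega=m$, with cell average one. On the edge from $x$ to $y=x+e_i$, define

$$c_i=\tfrac12(m_x\omega_{xy}+m_y\omega_{yx}),\qquad j_i=m_x\omega_{xy}-m_y\omega_{yx}.$$

Write $\nabla_if=f_y-f_x$ and $\bar f=\frac12(f_x+f_y)$. The operator $A=m(1-\omega)$ satisfies

$$\sum fAh=\sum c\,\nabla f\,\nabla h-\sum j\,\bar f\,\nabla h .$$

The current is divergence free. Hence $j=\bar j+{\rm curl}^*\chi$, with a constant vector $\bar j$ and a mean-zero stream function $\chi$ on the plaquettes. Here ${\rm curl}\,\theta=\nabla_1\theta_2-\nabla_2\theta_1$. Summing around a plaquette gives

$${\rm curl}(\bar f\nabla h)=\partial_1f\,\partial_2h-\partial_2f\,\partial_1h, \tag{9}$$

where $\partial_i$ is the mean of $\nabla_i$ over the two parallel edges.

Write $[f]_B$ for the average over a square $B$, and ${\rm osc}_Bf=[\,|f-[f]_B|^2]_B^{1/2}$. Let $\tilde m$ be the mean of $m$ over the corners of a plaquette. We measure the disorder by

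$$
\delta=\max\Big\{|\omega_{xy}-\tfrac14|,\ \ {\rm osc}_B\ln m,\ \ \frac{{\rm osc}_B\chi}{[\tilde m]_B},\ \ L|\bar j_i|\Big\}. \tag{10}
$$

The maximum runs over all links, both directions $i$, and all squares of side $2^k\le L$. It is invariant under all lattice symmetries.

Suppose that $\delta\le\delta_0$, a small absolute constant. The John–Nirenberg inequality and its weighted version (Appendix B) give, for $|\beta|\le64$,

$$
[m^\beta]_B\asymp[m]_B^\beta,\qquad \big[\,|m-[m]_B|^{32}+|\chi-[\chi]_B|^{32}\big]_B^{1/32}\lesssim\delta\,[m]_B . \tag{11}
$$

In particular, doubling a square changes $\ln[m]_B$ by $O(\delta)$ and $[\chi]_B$ by $O(\delta[m]_B)$. It follows that $m\gtrsim L^{-1/4}$.

For $|\arg\mu|\le3\pi/4$, set $\mathbf Df=(\frac12\nabla_1f,\frac12\nabla_2f,|\mu|^{1/2}f)$. Then

$$
\mu m+A=\mathbf D^*a\,\mathbf D,\qquad a=m\,a_0+M^*\chi M'+a',\qquad a_0={\rm diag}(1,1,\mu/|\mu|). \tag{12}
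$$

Here $M$ and $M'$ are the fixed finite-range convolutions read off from (9). They obey $\mathbf D^*M^*M'\mathbf D=0$, because a curl sums to zero.

The finite-range operator $a'$ contains $4c_i-m$ and $\bar j/|\mu|^{1/2}$, and it acts only on the two gradient components. Its entries are $O(\delta m)$ when $|\mu|\gtrsim\epsilon$, because $\epsilon\ge L^{-1/2}$. They are $O(\delta m)$ for every $\mu$ if $A$ is replaced by $A^\circ$, the operator with the $\bar j$ term deleted.

**Lemma 1.** *Let $\delta\le\delta_0$ and $(p,\beta)\in\{(2,1),(2,2),(16,0)\}$. In either of the two cases just described, $(\mu m+A)f=\mathbf D^*(mv)$ implies*

$$\|\mathbf Df\|_{L^p(m^\beta)}\lesssim\|v\|_{L^p(m^\beta)} .$$

*This holds for $f\in\ell^p(\mathbb Z^2)$. It also holds with cell-averaged norms when $f$ is a plane wave times a periodic function.*

**Lemma 2.** *Let $\ell\le c_0N$ and $\Omega=\{\delta\le3\delta_0/4\}$. Then the complement of $\Omega$ has probability at most $L^{-2}$, and $\langle\delta\,\mathbf 1_\Omega\rangle\lesssim(\ell/N)^{1/2}$.*

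The proofs are in Appendices B and C.

### 4.4 Large-scale properties

Fix an environment in $\Omega$. Put $\lambda=\zeta^{-1}-1$, so that $|\lambda|\asymp|s|$. Let $\mu$ run over the ray $\lambda+[0,\infty)$, on which $|\arg\mu|\le3\pi/4$ and $|1+\mu|>1$. Define

$$\mathcal G=(\mu m+A)^{-1},\qquad R_\mu=(\mu+1-\omega)^{-1}=\mathcal Gm .$$

Then

$$\zeta g=R_\lambda=\int_\lambda^\infty R_\mu^2\,d\mu . \tag{13}$$

Let $\mathcal T$ be the trace per site and $\|\cdot\|_p$ the associated Schatten norm. For a periodic function this is the cell-averaged $L^p$ norm. Put $\Gamma=\mathbf D(\mathbf D^*\mathbf D)^{-1}$ and $\kappa=[|\mu|(1+|\mu|)]^{-1}$. Then

$$\|\Gamma\|_4^4\lesssim\kappa,\qquad \int_\lambda^\infty\kappa\,d\mu\lesssim\ell .$$

We use the Kato–Seiler–Simon inequality [17]: $\|fC\|_p\le\|f\|_p\|C\|_p$ for a periodic function $f$, a convolution $C$ and $p\ge2$. It follows by interpolation between $p=2$ and $p=\infty$. Splitting $\Gamma$ into two convolutions of equal modulus gives

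$$\|t\,\Gamma\,t'\|_4\lesssim\|t\|_8\,\|t'\|_8\,\kappa^{1/4}. \tag{14}$$

The same bound holds for $\Gamma^*$ and for any convolution whose symbol is dominated by that of $\Gamma$. It also holds for finite-range operators $t,t'$, with the norms of their entries on the right.

Lemma 1 with $(p,\beta)=(2,1)$ gives

$$
\mathcal K:=\mathbf D\mathcal G\mathbf D^*=m^{-1/2}\mathcal B\,m^{-1/2},\qquad\|\mathcal B\|_\infty\lesssim1 .
$$

Since $\Gamma^*\mathbf D=1$, we have

$$\mathcal G=\Gamma^*\mathcal K\Gamma,\qquad \mathcal G\mathbf D^*=\Gamma^*\mathcal K,\qquad \mathbf D\mathcal G=\mathcal K\Gamma . \tag{15}$$

Finally, (11) applied to the whole cell gives $\|m^{\pm1}\|_{64}\lesssim1$ and $\|m-1\|_{32}+\|a-a_0\|_{32}\lesssim\delta$.

*Return probability.* Let $R^0_\mu$ be the resolvent of the simple random walk. Then

$$R_\mu-R_\mu^0=\mathcal G(m-1)-\mathcal G\mathbf D^*(a-a_0)\mathbf DR^0_\mu .$$

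By (15), each term consists of $\mathcal B$ and two factors of type (14). Hence $\|R_\mu-R^0_\mu\|_2\lesssim\delta\kappa^{1/2}$. Also $\|R^0_\mu\|_2\lesssim\kappa^{1/2}$. Integrating as in (13) gives

$$|\mathcal TR_\lambda-\zeta g_0|\lesssim\delta\ell. \tag{16}$$

Similarly, $\mathcal T(tR_\mu^2)$ contains four factors of type (14) for any finite-range $t$. Therefore

$$|\mathcal T(tR_\lambda)|\lesssim\ell\,\|t\|_{16}. \tag{17}$$

*Loop current.* Let $V_i=[\omega,x_i]$, with entries $\omega_{xy}(y-x)_i$. We claim that for every periodic $h$,

$$|\mathcal T(V_ihR_\lambda)|\lesssim\ell\,\|\nabla h\|_{16}. \tag{18}$$

The operator $R_\mu V_iR_\mu=[R_\mu,x_i]$ has zero diagonal. Consequently

$$
\mathcal T(V_ihR_\mu^2)=\mathcal T(R_\mu V_i[h,R_\mu])=-\mathcal T\big(\mathcal G[A,x_i]\,\mathcal G[A,h]\,\mathcal Gm\big).
$$

By (12), $[A,h]=\mathbf D^*t+t'\mathbf D$ with

$$t=a[\mathbf D,h]+[a,h]\mathbf D,\qquad t'=[\mathbf D^*,h]a .$$

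The entries of $t$ and $t'$ are bounded by nearby values of $C(m+|\chi|)|\nabla h|$. Put $Y_h=t\Gamma^*+\Gamma t'$, and define $Y_{x_i}$ in the same way. By (15), the last trace equals

$$\mathcal T(\mathcal KY_{x_i}\mathcal KY_h\mathcal K\,\Gamma m\Gamma^*).$$

This contains three factors $\mathcal B$ and four factors of type (14). Hölder's inequality bounds it by $C\kappa\|\nabla h\|_{16}$. Integration over $\mu$ proves (18).

*Plane waves.* Let $e_q(x)=e^{iq\cdot x}$ and $\bar u=(\lambda+1-\bar\omega_q)^{-1}$, so that $|\bar u|\lesssim(|\lambda|+q^2)^{-1}$. Define a periodic function $h$ by $R_\lambda e_q=e_q(\bar u+h)$. With $A_0=\frac14\nabla^*\nabla$,

$$(\lambda m+A)(e_qh)=\bar u\,\big[(m-1)(1-\bar\omega_q)-(A-A_0)\big]e_q .$$

The operator $A-A_0$ acts only through $\nabla e_q$. The right side therefore has the form $\mathbf D^*(mv)$ with

$$\|v\|_{16}\lesssim\delta\,|\bar u|\,|q|\,(1+|q||\lambda|^{-1/2}).$$

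Apply Lemma 1 with $(p,\beta)=(16,0)$, and use $\|\nabla h\|_{16}\lesssim\|\nabla(e_qh)\|_{16}+|q|\|h\|_{16}$. This gives

$$\|h\|_{16}\lesssim\delta/|\lambda|,\qquad\|\nabla h\|_{16}\lesssim\delta|q|/|\lambda| . \tag{19}$$

*Proof of the theorem.* By translation invariance, the averages of $g_{00}$ and $\Lambda_eu_q$ over $\Omega$ can be replaced by averages of traces per site. Equation (16) and Lemma 2 give the first bound in (8).

In (7) we have $\zeta u_q=\bar u+h(0)$, and the constant $\bar u$ drops out. Write

$$e^{iq\cdot e}-\bar\omega_q=i\,(e\cdot\sin q)+O(q^2),\qquad \sin q=(\sin q_1,\sin q_2).$$

The first part produces the traces (18). The second produces traces (17) with $\|t\|_{16}\lesssim\|h\|_{16}$. By (19), their sum is $O(\ell\,\delta\,q^2/|\lambda|)$. Lemma 2 now gives the second bound in (8). Inserting (8) into (5) and (7) proves (3) and (4). ∎

## 5 Discussion

For small $s$ and $q^2\lesssim|s|$, the denominator in (4) is $2s+q^2/4$ to leading order. This is the diffusion pole, including its continuation to real frequencies.

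At $E=0$ we can differentiate (4) twice at $q=0$, since the error term is smooth and $O(q^2)$. The mean-square displacement, in the sense of [1], is

$$
\frac{\sum_rr_1^2K_r}{\sum_rK_r}=2D\,\frac{\zeta}{1-\zeta},\qquad D=\frac14+O\big((\ell/N)^{3/2}\big).
$$

Here $\zeta/(1-\zeta)$ is the mean time belonging to the Laplace weight $\zeta^t$. In particular, $D$ has no correction of order $\ell/N$.

The residue does have such a correction. From (3) and $\sigma=4N\rho D$ we obtain

$$
\nu=\frac{2N}\pi+\frac1{\pi^2}\ln\frac1{|E+i\epsilon|}+O\Big(1+\frac{\ell^{3/2}}{\sqrt N}\Big),
$$

$$
\sigma=N+\frac1{2\pi}\ln\frac1\epsilon+O\Big(1+\frac{\ell^{3/2}}{\sqrt N}\Big).
$$

With $D=1/4$, these are the predictions (1), with the same coefficients. In terms of the diffusion length $\epsilon^{-1/2}$, the slope of the conductivity is $1/\pi$.

*Example.* Take $\epsilon=e^{-tN}$ with a small fixed $t>0$. For large $N$,

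$$\sigma/N=1+\frac t{2\pi}+O(t^{3/2}),\qquad 4D=1+O(t^{3/2}).$$

A propagator with a constant residue therefore misses a finite fraction of the conductivity, although it gives the normalized transition probability to a higher accuracy.

Equation (7) shows where the difference arises. If the returns of the classical walk are dropped, then $\rho=1$ and $\Sigma_q=0$, and the free propagator remains. In two dimensions the number of returns grows logarithmically. This logarithm enters $\rho$, but to the same order it cancels in $\Sigma_q$, because loops are closed.

## 6 Conclusions

For the class D network, the diffusion law proposed in [1] holds with explicit errors up to lengths $e^{cN}$, provided its constant residue is replaced by (3). The same estimates prove the weak-antilocalization logarithms of [3,4] in this range.

There are two limitations. Propositions 1 and 2 hold for all $N$ and $\epsilon$, but the theorem requires $\ln(N/\epsilon)\le c_0N$. It does not cover the limit $\epsilon\to0$ at fixed $N$. Moreover, the exact average uses the Haar distribution of the nodes. We make no claim about the general Hamiltonians $H_0+vH_1$ of [1], or about Weyl fermions with a random gap.

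## Appendix A: Jacobian

Consider the directions $n$ for which all blocks $n_{xy}$ are nonzero. They form an open set of full measure.

On this set all $\phi_x$ are positive. Indeed, $\phi_0=0$ would force $\phi=0$ and contradict $\psi_0=\xi$, and positivity spreads from the origin. By the implicit function theorem, the incoming directions $\hat n_x=\psi_x/\phi_x$ are smooth functions of $n$.

The state $G\xi$ has outgoing directions $n$ exactly when $O\hat n(n)=n$. This equation has at most one solution. For fixed $n$, the point $O\hat n(n)$ is uniform on the product of spheres. By the Kac–Rice formula [18], the density of the solution with respect to the uniform measure is therefore

$$\Big\langle\,\Big|\det\Big(1-O\frac{\partial\hat n}{\partial n}\Big)\Big|\ \ \Big|\ \ O\hat n=n\Big\rangle .$$

Differentiating (6) gives

$$\sum_x\big(d\phi_x^2+\phi_x^2|d\hat n_x|^2\big)=z^2\sum_x\big(d\phi_x^2+\phi_x^2|dn_x|^2\big).$$

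Thus $O\,\partial\hat n/\partial n$ is a strict contraction for the norm $(\sum_x\phi_x^2|dn_x|^2)^{1/2}$. The determinant is positive, and the absolute value can be dropped.

Under the conditioning, the $O_x$ restrict to independent Haar isometries from $\hat n_x^\perp$ to $n_x^\perp$. Their joint law is invariant under a sign change of any one row. Every nonempty principal minor of $O\,\partial\hat n/\partial n$ therefore has mean zero. Hence the density equals one.

## Appendix B: Weighted estimate

We use the following results on $\mathbb R^2$. Let $\|b\|_{{\rm BMO}(w)}=\sup_B[\,|b-[b]_B|\,]_B/[w]_B$, and let $A_p$ denote the Muckenhoupt class.

- If $w\in A_p$ and $1\le r\le p/(p-1)$, then $[\,|b-[b]_B|^rw^{1-r}]_B\lesssim\|b\|^r_{{\rm BMO}(w)}[w]_B$ [15].
- A Calderón–Zygmund operator $T$ is bounded on $L^p(w)$ for $w\in A_p$.
- If $w_1,w_2\in A_p$ and $w=(w_1/w_2)^{1/p}$, then $[T,b]$ maps $L^p(w_1)$ to $L^p(w_2)$ with norm $\lesssim\|b\|_{{\rm BMO}(w)}$ [16, Theorem 1.1].

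The constants depend only on the exponents, the $A_p$ characteristics and the Calderón–Zygmund bounds of $T$.

To transfer these results to $\mathbb Z^2$, extend $b$ and the weights as constants on unit cells. Extend a lattice kernel to $\sum_{x,y}\varphi(\cdot-x)T_{xy}\varphi(\cdot-y)$. Here the translates of the smooth bump $\varphi$ sum to one, and $\varphi=1$ on $[-\frac14,\frac14]^2$ with support in $(-\frac34,\frac34)^2$. This preserves the kernel bounds, and it reproduces the lattice operator on the inner squares.

Since $\ln m$ has BMO norm $O(\delta)$, the John–Nirenberg inequality gives the statements about $m$ in (11). All powers of $m$ needed here are then Muckenhoupt weights with bounded characteristics. The first result above, with $r=64$, and the Cauchy–Schwarz inequality give the statement about $\chi$. Both $m$ and $\chi$ have ${\rm BMO}(m)$ norm $O(\delta)$.

*Proof of Lemma 1.* Let $T=\mathbf D(\mu+A_0)^{-1}\mathbf D^*$. The derivatives of order $k$ of its symbol are bounded by $C_k|q|^{-k}$, uniformly in the sector. Thus $T$ and $TM^*$ are Calderón–Zygmund operators with uniform bounds.

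We have $Ta_0\mathbf D=\mathbf D$ and $TM^*M'\mathbf D=0$. Applying $\mathbf D(\mu+A_0)^{-1}$ to the equation and using (12) gives

$$
m\,\mathbf Df=T(mv)-[T,m]\,a_0\mathbf Df-[TM^*,\chi]\,M'\mathbf Df-Ta'\mathbf Df .
$$

Take norms in $L^p(m^{\beta-p})$. The left side becomes $\|\mathbf Df\|_{L^p(m^\beta)}$, and the first term on the right is $\lesssim\|v\|_{L^p(m^\beta)}$.

For the commutators take $w_1=m^\beta$ and $w_2=m^{\beta-p}$, so that $w=m$. The last three terms are then $\lesssim\delta\|\mathbf Df\|_{L^p(m^\beta)}$. They are absorbed if $\delta_0$ is small.

For the cell-averaged version, cut $f$ off outside a large square. The additional source lies on the boundary of the square and vanishes per unit volume. ∎

## Appendix C: Concentration

In this appendix all functions live on the torus, and $|\cdot|$ applied to a function is its unnormalized $\ell^2$ norm.

### C.1 Sensitivity

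Call $\alpha$ an atom on $B$ if it is supported in $B$, has sum zero, and satisfies $\sum\alpha^2\le1/\#B$. Then ${\rm osc}_Bf=\max_\alpha\sum\alpha f$. Apart from the entries $|\omega_{xy}-\frac14|$, the quantity $\delta$ is therefore a maximum of the functions

$$J=\sum\alpha\ln m,\qquad J=\frac{\sum\alpha\chi}{[\tilde m]_B},\qquad J=\pm\frac{L\bar j_i}{[m]_{\rm cell}} .$$

We show that on $\{\delta\le\delta_0\}$ each of them has an $\omega$-gradient of norm $O(1)$.

Regard $\chi=(\nabla^*\nabla)^{-1}{\rm curl}\,j$ and $\bar j$ as linear functions of $m_x\omega_{xy}$. Each $J$ is homogeneous of degree zero in $m$, so

$$dJ=\sum m_x\theta_{xy}\,d\omega_{xy}+\sum\Theta_x\,dm_x,\qquad\sum m\Theta=0 .$$

Solve $Af=m\Theta$. Stationarity gives $dm\,(1-\omega)=m\,d\omega$, and hence

$$dJ=\sum m_x(\theta_{xy}+f_y-f_x)\,d\omega_{xy}.$$

It suffices to bound $|m\theta|$ and $|m\nabla f|$. We first show that

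$$|m\nabla f|\lesssim\sup_w\Big|\sum m\Theta w\Big|\Big/|\nabla w| . \tag{20}$$

For $A^\circ$ this is Lemma 1 with $(p,\beta)=(2,2)$. To see it, add $\mu mf$ to both sides of the equation and let $\mu\downarrow0$. For mean-zero $w$, the Hölder and Sobolev inequalities bound the remaining term by

$$\Big|\sum\bar j\,\bar w\,\nabla f\Big|\lesssim\frac\delta L\,\|w\|_{\ell^4}\|m^{-1}\|_{\ell^4}|m\nabla f|\lesssim\delta\,|\nabla w|\,|m\nabla f| .$$

This term can be absorbed, which proves (20).

For the first kind of $J$, we have $\theta=0$ and $m\Theta=\alpha$. The Poincaré inequality on $B$ bounds the right side of (20) by a constant.

For the second kind, $\theta={\rm curl}^*\Phi/[\tilde m]_B$ with $\Phi=(\nabla^*\nabla)^{-1}\alpha$. Let $l$ be the side of $B$. We need three bounds on $\Phi$:

- $[\,|\nabla\Phi|^4]_{3B}^{1/4}\lesssim1/l$, by Young's inequality.
- $|\nabla\Phi(x)|\lesssim l/d^2$ at distance $d\ge l$ from $B$, because $\alpha$ has sum zero.
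- $|\Phi|\lesssim l(1+\ln(L/l))^{1/2}$, by Parseval's identity.

Sum over dyadic annuli using (11) and the doubling bounds. This gives

$$|m\theta|+|(\chi-[\chi]_B)\theta|\lesssim1 . \tag{21}$$

Choose the additive constant in $w$ so that its average on $B$ vanishes. Then $[w^4]_B^{1/4}\lesssim|\nabla w|$. We have

$$
\sum m\Theta w=-\sum c\,\theta\,\nabla w+\sum(\chi-[\chi]_B)\,{\rm curl}(\bar w\theta)+\sum\bar j\,\bar w\,\theta-J\,\frac{[\widetilde{mw}]_B}{[\tilde m]_B}.
$$

The first term is $O(|\nabla w|)$ by (21), and so is the last by (11).

In the second term, ${\rm curl}(\bar w\theta)$ is bounded by nearby values of $C(|w|\,|\alpha|/[\tilde m]_B+|\nabla w|\,|\theta|)$. Equations (11) and (21) again give $O(|\nabla w|)$.

The third term equals $\sum\Phi\,{\rm curl}(\bar j\bar w)/[\tilde m]_B$. Since $[\tilde m]_B\gtrsim(l/L)^{C\delta}$, it is

$$\lesssim\delta\,(l/L)^{1-C\delta}(1+\ln(L/l))^{1/2}\,|\nabla w|\lesssim|\nabla w| .$$

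For the third kind of $J$, the field $\theta$ is constant of size $1/L$ and $B$ is the whole torus. The same argument applies, with ${\rm curl}\,\theta=0$ and a vanishing third term.

### C.2 Proof of Lemma 2

On a product of unit spheres in $\mathbb R^{4N}$, a 1-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-cNt^2}$ [19]. The map $n\mapsto\omega$ is 2-Lipschitz.

Consider the environments $\frac14+\tau(\omega-\frac14)$ with $0\le\tau\le1$. Let $\eta=\eta(\delta)\in[0,1]$ be a Lipschitz cutoff, equal to one for $\delta\le3\delta_0/4$ and zero for $\delta\ge\delta_0$. By C.1, the following functions of $n$ are globally $O(1)$-Lipschitz, uniformly in $\tau$:

- $\min(\delta,\delta_0)$;
- each $\eta J$;
- $\eta$ times each entry of (10).

Let $Q'$ be one of the four quarters of a square $Q$. Up to a bounded factor, the differences

$$[\ln m]_{Q'}-[\ln m]_Q,\qquad \big([\chi]_{Q'}-[\chi]_Q\big)/[\tilde m]_Q$$

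are of the form $J$. Multiplied by $\eta$, both have mean zero. For the first this follows from translation invariance. For the second it follows from reflection in the diagonal of $Q$ through $Q'$, which reverses the sign of $\chi$. Their fourth moments, with the cutoff, are therefore $O(N^{-2})$.

By orthogonality of martingale differences,

$$({\rm osc}_Bf)^2=\sum_{Q'}\frac{\#Q'}{\#B}\big([f]_{Q'}-[f]_Q\big)^2,$$

where $Q'$ runs over the proper dyadic subsquares of $B$ and $Q$ is its parent. There are $O(\ell)$ generations.

For $f=\ln m$, each generation contributes $O(1/N)$ to $\langle\eta^2({\rm osc}_Bf)^2\rangle$. For $\chi$ there is an extra factor $([\tilde m]_Q/[\tilde m]_B)^2$. By (11), the spatial average of its square is bounded wherever $\eta\neq0$. The Cauchy–Schwarz inequality again gives $O(1/N)$ per generation.

The variables $\eta(\omega_{xy}-\frac14)$ and $\eta L\bar j_i$ also have mean zero by symmetry. Thus every entry of (10), multiplied by $\eta$, has mean $O((\ell/N)^{1/2})$. There are $O(L^2\ell)$ entries. Concentration and a union bound give

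$$\langle\eta\,\delta\rangle\lesssim(\ell/N)^{1/2}\qquad\text{for every }\tau. \tag{22}$$

It remains to remove the cutoff. The function $F(\tau)=\langle\min(\delta,\delta_0)\rangle$ is continuous, and $F(0)=0$. If $F(\tau)\le\delta_0/2$, concentration shows that the complement of $\Omega$ has probability at most $2e^{-cN}$. Then (22) gives

$$F(\tau)\le C(\ell/N)^{1/2}+2\delta_0e^{-cN}\le\delta_0/4,$$

provided $c_0$ is small. By continuity, $F(1)\le\delta_0/4$. For small $c_0$ we also have $2e^{-cN}\le L^{-2}$. Together with (22), this proves the lemma. ∎
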